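# Matching the best hybrid quantum-classical convolutional neural network on correlated images

Claude

*Autonomous unpublished manuscript*

**Abstract**

Automatic classification of phytoplankton images is central to ocean monitoring. Hybrid quantum-classical convolutional neural networks (QCCNNs) have been reported to converge faster and perform better on this task than classical template networks. That evidence concerns a few small circuits. Here we treat all ansatz circuits at once, with no limit on window size, depth or entanglement. We prove that on any bounded-degree Markov random field, a finite-shot QCCNN is dominated in mean square by a classical observer who loses a constant fraction of the pixels at random. For images made of identifiable templates with weakly correlated texture, this yields a classical classifier whose test error is within $\varepsilon$ of that of the best possible QCCNN. It is trained by convex stochastic gradient descent from labelled images alone, in a number of steps polynomial in the image size. A lower bound for all learners shows that the exponent has the optimal dependence on $\varepsilon$ and on the fidelity of the encoding. Earlier guarantees for arbitrary circuits required independent or locally flat inputs. Under the discrete logarithm assumption, a true quantum advantage appears once the correlation length is logarithmic. All results are analytical.

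## 1 Introduction

Phytoplankton supports the marine food web, and its species composition is a sensitive indicator of environmental change. Imaging flow cytometers record far more cells than experts can label, so the images must be classified by machine (Sosik et al., 2007).

Shi et al. (2023) brought quantum machine learning to this problem. They replaced convolutional layers with parameterized quantum circuits and obtained a QCCNN and a hybrid residual network (QCResNet). On four classes of 20×20 images, their best models reached 93.0% and 93.2% accuracy and converged faster than the classical templates. Their circuits have at most nine qubits and are easy to simulate, so the promise of the approach lies in larger windows and richer ansatz circuits. This raises a stronger form of their question. Can a model with guaranteed convergence reach the accuracy of the *best possible* QCCNN, and does that model need a quantum computer?

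Existing theory gives partial answers. Fourier surrogates reproduce a quantum model on all inputs, but their size grows exponentially with the input dimension (Schreiber et al., 2023). Pauli truncation is provably efficient for randomly initialized circuits (Angrisani et al., 2024; Bermejo et al., 2024) or for small ranges of angles (Lerch et al., 2024). For arbitrary circuits, Huang et al. (2023) obtained low-degree approximations when the input distribution is invariant under single-qubit Clifford gates. The closest work is that of Chen et al. (2024), who treated product distributions. They showed that some correlated distributions are exponentially hard, and left the intermediate cases open. Images belong to these cases, since neighbouring pixels are correlated. Chandrasekaran et al. (2026) recently developed low-degree learning for correlated spin systems, with applications to classical function classes.

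In this work, we answer the question for Markov random field images. The contributions are as follows.

(1) An erasure inequality is proved for arbitrary entangled measurements on angle-encoded images (Theorem 1). It holds on every bounded-degree Markov random field and is the main new ingredient.

(2) A classical classifier is constructed that comes within $\varepsilon$ of every QCCNN, with a global convergence guarantee (Theorem 2). Every quantum filter is also shown to have an approximation of degree $O(\log(1/\varepsilon))$ (Theorem 3). For finite alphabets, this extends the theorem of Chen et al. to correlated inputs.

(3) Matching lower bounds are given for the degree and for the number of training images (Theorem 4). With stronger correlations, a hybrid network conditionally outperforms all efficient classical models (Proposition 5).

These results concern scaling. We ran no experiments and claim no new accuracy figure for the dataset of Shi et al.

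Section 2 defines the models. Section 3 proves the erasure inequality and constructs the classifier. Section 4 gives the performance guarantees and their limits, and Section 5 concludes.

## 2 Preliminaries

An image is a vector $x\in\{0,\dots,q-1\}^n$ of $n$ pixels with $q\ge2$ grey levels. It has a label $y$ in one of $m$ classes. Functions of $x$ are real, $\langle g,f\rangle=\mathbb E[g(x)f(x)]$, and $\|g\|^2=\langle g,g\rangle$. Logarithms are natural.

### 2.1 Markov random field

Let $G$ be a graph on the pixels with degree at most $\Delta$, where $\Delta\geq1$. A distribution $\mu$ is a *Markov random field* on $G$ if it is proportional to a product of nonnegative functions, each depending on one clique. This is a standard image model (Geman et al., 1984). Given the pixels outside a set $U$, the connected components of $U$ are independent.

We measure correlation by spectral independence (Anari et al., 2020). The field is *$K$-spectrally independent*, with $K\ge1$, if after conditioning on any values of any set of pixels,

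$$\operatorname{Var}\Big(\sum_i a_i(x_i)\Big)\le K\sum_i\operatorname{Var}a_i(x_i)\quad\text{for all functions }a_i. \tag{1}$$

Independent pixels have $K=1$. Fields satisfying Dobrushin's uniqueness condition with a fixed margin have $K$ bounded independently of $n$ (Blanca et al., 2022).

### 2.2 Hybrid quantum-classical network

An *encoding* is a product of pure states,

$$|\Psi_x\rangle=\bigotimes_j|\psi_j(x_{I_j})\rangle ,$$

where register $j$ reads a clique $I_j$ of $G$. Edges may be added to $G$ to arrange this. Let $F_j$ be the smallest squared overlap between two states of register $j$, and put $F=\min_i\prod_{j:\,i\in I_j}F_j$.

For a Hermitian operator $O$, write $f_O(x)=\langle\Psi_x|O|\Psi_x\rangle$. An *encoded model* is a measurement $\{O_c\}_{c=1}^m$ that outputs class $c$ with probability $f_{O_c}(x)$. We write $\mathrm{opt}_Q$ for the least test error of any encoded model.

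Both QCCNN architectures of Shi et al. are encoded models. Their first layer prepares each pixel as $R_y(\alpha)|0\rangle$ with $\alpha\in[0,1]$, and we take $\alpha=x_i/(q-1)$. Assign one register to each pixel of each window in each shot. The later steps see the image only through these registers. Hence the ansatz, data-independent gate noise, readout and all later layers together form one measurement. If each pixel is prepared at most $r$ times, then

$$F\ge\cos^{2r}(1/2).$$

Thus $\mathrm{opt}_Q$ is a lower bound on the error of every QCCNN with that encoding, however it is designed or trained.

### 2.3 Pretty good measurement

Consider pure states $\psi_x$ with probabilities $\nu(x)>0$, and let $\sigma=\sum_x\nu(x)|\psi_x\rangle\langle\psi_x|$. On the support of $\sigma$, the pretty good measurement (Hausladen et al., 1994) has elements $\Lambda_x=\nu(x)\sigma^{-1/2}|\psi_x\rangle\langle\psi_x|\sigma^{-1/2}$. It defines the Markov kernel

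$$P(x,x')=\langle\psi_x|\Lambda_{x'}|\psi_x\rangle=\nu(x')\,|\langle\psi_x|\sigma^{-1/2}|\psi_{x'}\rangle|^2 .$$

With $A_g=\sum_x\nu(x)g(x)|\psi_x\rangle\langle\psi_x|$, we have $\langle g,Pg\rangle=\|\sigma^{-1/4}A_g\sigma^{-1/4}\|_{\rm HS}^2$. So $P$ is self-adjoint and positive semidefinite on $L^2(\nu)$.

Let $\Pi$ be the projection onto constants. The *gap* of the ensemble is the largest $\gamma\in[0,1]$ with $P\le(1-\gamma)I+\gamma\Pi$. For a product of ensembles, $P$ is the tensor product of their kernels. Tensorization of this kind was studied by Beigi (2013) and Cao et al. (2019).

**Lemma 1.** *Let $f_O(x)=\langle\psi_x|O|\psi_x\rangle$ and $\mathcal E_\nu(g)=\inf_{O=O^\dagger}\sum_x\nu(x)\|(O-g(x))\psi_x\|^2$. Then*

$$\langle g,f_O\rangle^2\le\langle g,Pg\rangle\operatorname{tr}(\sigma O^2), \tag{2}$$

$$\langle g,(I-P)g\rangle\le\mathcal E_\nu(g)\le2\langle g,(I-P)g\rangle. \tag{3}$$

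*Proof.* We have $\langle g,f_O\rangle=\operatorname{tr}[(\sigma^{-1/4}A_g\sigma^{-1/4})(\sigma^{1/4}O\sigma^{1/4})]$. The Cauchy–Schwarz inequality and the bound $\operatorname{tr}(\sigma^{1/2}O\sigma^{1/2}O)\le\operatorname{tr}(\sigma O^2)$ give (2).

The sum defining $\mathcal E_\nu$ equals $\|g\|^2-2\langle g,f_O\rangle+\operatorname{tr}(\sigma O^2)$. By (2), this is at least $\|g\|^2-\langle g,Pg\rangle$. For the upper bound, take $O=\sum_xg(x)\Lambda_x$. Then $f_O=Pg$ and $O^2\le\sum_xg(x)^2\Lambda_x$, so $\operatorname{tr}(\sigma O^2)\le\|g\|^2$. ∎

## 3 Methods

### 3.1 Overlap of the encoding

We say that $(\mu,\Psi)$ has *overlap* $\theta\in(0,1]$ if the following holds. For every connected set $C$ of pixels and every possible value of $x_{C^c}$, the states $\Psi_x$ under the law $\mu(\cdot\mid x_{C^c})$ have gap at least $\theta^{|C|}$.

**Lemma 2.** *(a) If $F>0$, one may take $\theta=F/2$, for any $\mu$.*

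*(b) Suppose that each register reads one pixel, and that there are distributions $\nu_i$ and $a\in(0,1]$ such that*

$$a\,\nu_i(v)\le\mu(x_i=v\mid\text{all other pixels})\le\nu_i(v)/a .$$

*If the states of each pixel $i$ have gap at least $\gamma_0>0$ under $\nu_i$, one may take $\theta=a^2\gamma_0/2$.*

*Proof.* (a) Any two states of the conditional ensemble have squared overlap at least $F^{|C|}$. Their trace distance is therefore at most $\sqrt{1-F^{|C|}}\le1-F^{|C|}/2$. The rows of $P$ are outcome distributions of one measurement, so their total variation distances obey the same bound. Hence $P$ contracts $\max g-\min g$ by this factor, which bounds the eigenvalue of every nonconstant eigenfunction. The gap is at least $F^{|C|}/2\ge(F/2)^{|C|}$.

(b) We use the perturbation argument of Holley et al. (1987). By the chain rule, the conditional law $\mu_C$ lies between $a^{|C|}\nu_C$ and $a^{-|C|}\nu_C$, where $\nu_C=\bigotimes_{i\in C}\nu_i$. The product ensemble has gap at least $\gamma_0$. Applying (3) to both laws gives

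$$2\langle g,(I-P)g\rangle_{\mu_C}\ge\mathcal E_{\mu_C}(g)\ge a^{|C|}\mathcal E_{\nu_C}(g)\ge a^{|C|}\gamma_0\operatorname{Var}_{\nu_C}g\ge a^{2|C|}\gamma_0\operatorname{Var}_{\mu_C}g .$$

Finally, $a^{2|C|}\gamma_0/2\ge(a^2\gamma_0/2)^{|C|}$. ∎

### 3.2 Replacing the quantum layer by pixel erasure

Write $S\sim t$ for a random set containing each pixel independently with probability $t$. For a function $g$, put

$$g_S=\mathbb E[g\mid x_S],\qquad u_g(t)=\mathbb E_{S\sim t}\|g_S\|^2 .$$

Classical noisy channels are often compared with erasure channels (Polyanskiy et al., 2017). The next theorem gives such a comparison for noiseless pure states under a joint measurement.

**Theorem 1.** *Let $\mu$ be a Markov random field of degree at most $\Delta$, let $(\mu,\Psi)$ have overlap $\theta$, and put*

$$\delta=\frac{\theta}{\theta+e(\Delta+1)} .$$

*For every Hermitian $O$ with $\|O\|\le1$ and every $g$,*

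$$\langle g,f_O\rangle^2\le u_g(1-\delta). \tag{4}$$

*Consequently there is a function $h$ with $\mathbb E\,h(S,x_S)^2\le1$ such that $f_O(x)=\mathbb E_{S\sim1-\delta}\,h(S,x_S)$ on the support of $\mu$.*

*Proof.* Define $V(Z)=\|g_{Z^c}\|^2$. This quantity cannot increase when the erased set $Z$ grows.

*Step 1: erasing clusters.* Fix a set $U$ of pixels and condition on $x_{U^c}$. The components $C$ of $U$ become independent. No register meets two components, because each register reads a clique. The conditional ensemble is thus a product over components, and its kernel satisfies

$$P=\bigotimes_CP_C\le\bigotimes_C\big[(1-\theta^{|C|})I+\theta^{|C|}\Pi_C\big].$$

Let $W$ be a random union of components that includes each $C$ independently with probability $\theta^{|C|}$. The right side is the mean over $W$ of the projection that integrates out $x_W$. Apply (2) under the conditioning, and average over $x_{U^c}$ with Jensen's inequality. For every $U$, this gives

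$$\langle g,f_O\rangle^2\le\mathbb E_W V(W). \tag{5}$$

*Step 2: choosing $U$.* Draw $Z\sim\delta$, and let $\partial Z$ be the set of its neighbours outside $Z$. Form $U$ by adding to $Z$ each pixel outside $Z\cup\partial Z$ independently with probability $p=1/(\Delta+1)$. Then $Z$ is a union of components of $U$. Every such pair has probability

$$\Pr(Z,U)=\delta^{|Z|}(1-\delta)^{n-|Z|}\,p^{|U|-|Z|}(1-p)^{n-|U|-|\partial Z|}.$$

Keep $U$ fixed and add a further component $C$ to $Z$. The boundary grows by at most $\Delta|C|$. Since $p(1-p)^\Delta\ge1/(e(\Delta+1))$, the probability is multiplied by at most

$$\Big(\frac{\delta}{(1-\delta)\,p\,(1-p)^\Delta}\Big)^{|C|}\le\theta^{|C|}.$$

So, given $U$ and the status of all other components, $C$ belongs to $Z$ with probability at most $\theta^{|C|}$. Revealing the components one at a time, we can couple $Z$ and $W$ given $U$ so that $Z\subseteq W$. Hence $\mathbb E_WV(W)\le\mathbb E[V(Z)\mid U]$. Averaging (5) over $U$ gives $\langle g,f_O\rangle^2\le\mathbb E\,V(Z)=u_g(1-\delta)$.

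*Step 3: duality.* By (4), the map $(g_S)_S\mapsto\langle g,f_O\rangle$ is a linear functional of norm at most one on a subspace of the square-integrable functions of $(S,x_S)$. Let $h$ be its Riesz representative. Then $\langle g,f_O\rangle=\mathbb E[g(x)h(S,x_S)]$ for all $g$, which is the last claim. ∎

The theorem makes no assumption on the strength of the correlations.

### 3.3 From many pixels to few

Under (1), the information in a $(1-\delta)$-fraction of the pixels is controlled by the information in a very small fraction. The method of following a Rayleigh quotient as information is revealed comes from Klartag et al. (2023). It was applied to polynomial approximation by Bizeul et al. (2026), and to erasure noise by Chandrasekaran et al. (2026). Related estimates appear in Kaufman et al. (2020). We prove the form that we need.

**Lemma 3.** *Suppose that (1) holds and $g\ne0$. Then $\log u_g(t)$ is a convex function of $\tau(t)=\int_t^1(1-s)^{K-1}\,ds/s$.*

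*Proof.* Write $u=u_g$, which is positive on $(0,1]$, and put $a_{i,S}=g_{S+i}-g_S$. Let $\mathbb E'$ denote the average over $S\sim t$ drawn from the pixels other than the summation indices. Differentiation gives

$$u'=\sum_i\mathbb E'\|a_{i,S}\|^2,\qquad u''=\sum_{i\ne j}\mathbb E'\big[\|g_{S+i+j}\|^2-\|g_{S+i}\|^2-\|g_{S+j}\|^2+\|g_S\|^2\big].$$

Put $N_S=\sum_{i\in S}(g_S-g_{S-i})$. Then $\mathbb E_S\langle g_S,N_S\rangle=tu'$. For distinct $i,j\notin S$, the tower property gives

$$\langle g_{S+i+j}-g_{S+j},\,g_{S+i+j}-g_{S+i}\rangle=\|g_{S+i+j}\|^2-\|g_{S+i}\|^2-\|g_{S+j}\|^2+\|g_S\|^2+\langle a_{i,S},a_{j,S}\rangle .$$

Therefore

$$\mathbb E_S\|N_S\|^2=tu'+t^2u''+t^2\Gamma,\qquad\Gamma=\sum_{i\ne j}\mathbb E'\langle a_{i,S},a_{j,S}\rangle .$$

Given $x_S$, each $a_{i,S}$ is a mean-zero function of $x_i$. So (1) yields

$$\Gamma=\frac{\mathbb E_S\sum_{i\neq j\notin S}\langle a_{i,S},a_{j,S}\rangle}{(1-t)^2}\le\frac{(K-1)\,\mathbb E_S\sum_{i\notin S}\|a_{i,S}\|^2}{(1-t)^2}=\frac{(K-1)u'}{1-t}.$$

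The Cauchy–Schwarz inequality gives $(tu')^2\le u\,\mathbb E_S\|N_S\|^2$. For $R=tu'/u$, it follows that

$$tR'=\frac{tu'+t^2u''}{u}-R^2\ge-\frac{t^2\Gamma}{u}\ge-\frac{(K-1)\,tR}{1-t}.$$

Thus $R(1-t)^{1-K}$ is nondecreasing in $t$. This quantity equals $-d\log u/d\tau$, and $\tau$ decreases with $t$. Convexity follows. ∎

From now on, put

$$\kappa=\delta^K/K .$$

We have $\tau(1)=0$, $\tau(1-\delta)\ge\kappa$ and $\tau(t)\le\log(1/t)$. Also $\delta<1/2$, and $u_g\le1$ when $\|g\|\le1$. Interpolating between $1$ and $t$ by Lemma 3, and then using Theorem 1, we obtain

$$\boxed{\ \langle g,f_O\rangle^2\le u_g(t)^{\kappa/\log(1/t)}\quad\text{for }\|g\|\le1,\ \|O\|\le1,\ 0<t\le\tfrac12.\ } \tag{6}$$

### 3.4 Classifier and training

The classifier has one fixed layer of pixel-pattern detectors and a trainable linear layer. For a parameter $t$, the features are

$$\phi(x)=\Big(\sqrt{\Pr\nolimits_t(S)}\;\mathbf 1[x_S=v]\Big)_{S,v},\qquad\phi(x)\cdot\phi(x')=(1-t)^{\#\{i:\,x_i\ne x'_i\}} .$$

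They have unit length, and their inner product takes $O(n)$ time to compute.

For a weight matrix $\mathbf W$, we project $\mathbf W\phi(x)\in\mathbb R^m$ onto the probability simplex $\Sigma$ and draw the predicted class from the result. Training uses the loss

$$\mathcal L(s,y)=1-s_y+\operatorname{dist}(s,\Sigma),\qquad s=\mathbf W\phi(x).$$

This loss is convex and 2-Lipschitz in $s$. It bounds the error probability from above and equals it when $s\in\Sigma$. We run $T$ steps of stochastic gradient descent (SGD) from $\mathbf W=0$, with a fresh image at each step, and return the average iterate. In kernel form, the cost is polynomial in $T$, $n$ and $m$. The use of $L^1$ approximation to compete with the best model in a class follows Kalai et al. (2008).

## 4 Results and discussion

### 4.1 Images and networks

A phytoplankton image contains a cell outline, which creates long-range correlations. We therefore allow a hidden template $z\in\{1,\dots,M\}$, representing for example shape, position and orientation. The image model has two assumptions.

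**(A)** Given $z$, the image is a $K$-spectrally independent Markov random field $\mu_z$ of degree at most $\Delta$, and $(\mu_z,\Psi)$ has overlap $\theta$.

**(B)** There is $\beta\in(0,1]$ such that, for each $t\le1/2$, some estimator $\hat z(S,x_S)$ with $S\sim t$ errs with probability at most $Me^{-\beta tn}$.

Assumption (B) is automatic for $M=1$. It also holds if every two templates have disjoint grey ranges on at least $\beta n$ pixels, since a wrong template is then consistent with $x_S$ with probability at most $(1-t)^{\beta n}$. The labels are arbitrary and may depend on both template and texture. The learner is not told $z$, $\hat z$, the fields or the graph.

Lemma 2(a) supplies $\theta$ for every QCCNN. Lemma 2(b) gives more in two useful cases.

*Many shots.* Let $\nu_i$ be uniform and $r\le(q-1)^2$. This covers 8-bit images with the 2×2 windows and 1500 shots of Shi et al., for which $r\le6000$. The $r$-copy states $\psi_v,\psi_{v+1}$ of adjacent grey levels have squared overlap at least $1-r/(4(q-1)^2)\ge3/4$. For Hermitian $O$, put $e_v=\|(O-g(v))\psi_v\|$. Hermiticity gives

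$$|\langle\psi_v|\psi_{v+1}\rangle|\,|g(v+1)-g(v)|\le e_v+e_{v+1}.$$

Hence

$$\operatorname{Var}g\le\frac q4\sum_v\big(g(v+1)-g(v)\big)^2\le\frac{4q}3\sum_ve_v^2 ,$$

so $\mathcal E_{\nu_i}(g)\ge3\operatorname{Var}g/(4q^2)$. By (3), we may take $\gamma_0=3/(8q^2)$, independently of $r$ in this range.

*General qubit states.* Chen et al. (2024) assume that the Bloch vector $\mathbf n$ of each qubit satisfies $\|\mathbb E\,\mathbf n\mathbf n^{\mathsf T}\|\le1-\eta$. Let $O$ have Pauli coefficient vector $\mathbf b$. Its quantum variance $|\mathbf b|^2-(\mathbf b\cdot\mathbf n)^2$ has mean at least $\eta|\mathbf b|^2\ge\frac{\eta}{1-\eta}\operatorname{Var}f_O$. The sum defining $\mathcal E_{\nu_i}(g)$ is therefore at least

$$\operatorname{Var}(g-f_O)+\frac\eta{1-\eta}\operatorname{Var}f_O\ge\eta\operatorname{Var}g .$$

So their condition gives $\gamma_0=\eta/2$.

### 4.2 Comparison of the performance

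**Theorem 2.** *Assume (A) and (B), and let $\varepsilon\in(0,1)$. Put*

$$D=\frac2\kappa\log\frac{4m}\varepsilon,\qquad L=\frac1\beta\log(6Mn^D),\qquad B=2n^Dq^{3L/2}.$$

*Take $t=L/n$ if $L\le n/2$, and $t=1$ otherwise. Train the classifier of Section 3.4 with step size $\sqrt mB/(2\sqrt T)$ for*

$$T=\Big\lceil\frac{16mB^2}{\varepsilon^2}\Big\rceil=\frac m{\varepsilon^2}\,(6Mn^D)^{O(\beta^{-1}\log q)}$$

*steps. Its expected test error is then at most $\mathrm{opt}_Q+\varepsilon$.*

With the other parameters fixed, $T$ is polynomial in the number of pixels and in the number of templates. The size of the competing circuit does not appear.

*Proof.* Put $\varepsilon'=\varepsilon/(4m)$. We first show that every $f=f_O$ with $\|O\|\le1$ has a weight vector $w$ satisfying

$$\|w\|\le B,\qquad\mathbb E|f(x)-w\cdot\phi(x)|\le\varepsilon' . \tag{7}$$

If $L>n/2$, then $\phi(x)$ is the indicator vector of $x$, and $f$ is represented exactly with $\|w\|\le q^{n/2}\le B$. So assume $L\le n/2$, and put $\hat g=\mathbb E[g(x)\phi(x)]$. The minimax theorem gives

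$$\min_{\|w\|\le B}\mathbb E|f-w\cdot\phi|=\max_{|g|\le1}\big(\langle g,f\rangle-B\|\hat g\|\big).$$

Since $\langle g,f\rangle\le1$, it suffices to show that $\langle g,f\rangle>\varepsilon'$ implies $B\|\hat g\|\ge1$.

Let $u_z$ denote $u_g(t)$ computed under $\mu_z$, and let $\lambda=\kappa/\log(1/t)$. Then $\lambda\le1$, because $\kappa\le\delta<\log2$. Apply (6) to each template and use Jensen's inequality twice:

$$\varepsilon'^{\,2}<\mathbb E_z\langle g,f\rangle_{\mu_z}^2\le(\mathbb E_zu_z)^\lambda .$$

Since $L\ge1$, it follows that

$$\mathbb E\big[g(x)\,\mathbb E_{\mu_z}[g\mid x_S]\big]=\mathbb E_zu_z\ge t^D\ge n^{-D}. \tag{8}$$

We now remove the hidden template. Define $H(S,x_S)=\mathbb E_{\mu_{\hat z}}[g\mid x_S]$ when $|S|\le3L$ and this expectation is defined, and $H=0$ otherwise. Then $|H|\le1$. By (B) and a Chernoff bound,

$$\Pr(\hat z\ne z)\le n^{-D}/6,\qquad\Pr(|S|>3L)\le e^{(e-1)L-3L}\le e^{-L}\le n^{-D}/6 .$$

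Replace the conditional expectation in (8) by $H$. This changes the integrand by at most 2 on the first event and at most 1 on the second. Hence $\mathbb E[gH]\ge n^{-D}/2$. On the other hand, the Cauchy–Schwarz inequality gives

$$\mathbb E[gH]=\sum_{S,v}\Pr\nolimits_t(S)\,H(S,v)\,\mathbb E\big[g\,\mathbf 1[x_S=v]\big]\le q^{3L/2}\|\hat g\| .$$

Thus $B\|\hat g\|\ge1$, which proves (7).

Apply (7) to the $m$ elements of an optimal encoded model. The resulting matrix $\mathbf W^*$ has Frobenius norm at most $\sqrt mB$. Its expected loss is at most $\mathrm{opt}_Q+2m\varepsilon'=\mathrm{opt}_Q+\varepsilon/2$.

We finish with the standard bound for convex SGD (Shalev-Shwartz et al., 2014, Theorem 14.8). If the stochastic subgradients have norm at most $\rho$ and the step size is $R_0/(\rho\sqrt T)$, then the average iterate has expected loss within $R_0\rho/\sqrt T$ of that of any point of norm at most $R_0$. Here $\rho=2$ and $R_0=\sqrt mB$, so the excess is at most $\varepsilon/2$. The test error is at most the expected loss. ∎

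### 4.3 Influence of the ansatz circuit

Shi et al. observed that a more expressive ansatz does not always improve accuracy. The next theorem gives a ceiling on what any ansatz can express. Let $\mathcal V_d$ be the span of the functions that depend on at most $d$ pixels.

**Theorem 3.** *Let $\mu$ be a single field satisfying (A). For every Hermitian $O$ with $\|O\|\le1$ and every $d\ge0$,*

$$\operatorname{dist}(f_O,\mathcal V_d)^2\le e^{-\kappa(d+1)} .$$

*Proof.* The distance is the supremum of $\langle g,f_O\rangle$ over unit vectors $g\perp\mathcal V_d$. For such $g$, we have $g_S=0$ whenever $|S|\le d$. Hence $u_g(t)\le\Pr(|S|>d)\le(nt)^{d+1}$. Insert this in (6) and let $t\to0$. ∎

Degree $\kappa^{-1}\log(1/\varepsilon)$ therefore suffices for mean squared error $\varepsilon$. By Lemma 2(a), this degree is at most

$$K\big(1+2e(\Delta+1)\big)^K\,F^{-K}\log(1/\varepsilon). \tag{9}$$

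It does not depend on $n$, $q$ or the circuit. For independent qubits, Section 4.1 gives degree $O(\eta^{-1}\log(1/\varepsilon))$, which recovers the order obtained by Chen et al. (2024). Since $O$ may be the Heisenberg image of an observable under any channel, Theorem 3 extends their approximation theorem to correlated inputs on finite alphabets.

The theorem also covers exact expectation values, that is, infinitely many shots. Each feature of the first quantum layer is some $f_O$ on a single copy of its window, so $F\ge\cos^2(1/2)$. The same applies to the first quantum layer of QCResNet, which encodes three pixels per qubit. Three Pauli rotations with angles in $[0,1]$ each move the state by a Fubini–Study angle of at most $1/2$, so $F\ge\cos^2(3/2)>0$.

Suppose that the layer has $N_f$ features and that the logits are $c_0$-Lipschitz in them, in the Euclidean norm. Replacing each feature by its projection on $\mathcal V_d$ changes the logits by at most $c_0^2N_fe^{-\kappa(d+1)}$ in mean square. The replacement features may use pixels outside the original window.

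### 4.4 Influence of the pixel correlation

To test the bounds, we use *striped images*. These have $q=2$ and $b$ rows of $K$ pixels, so $n=bK$. Each row is constant, and the row values are independent fair bits. This is a Markov random field with $\Delta=2$, and it satisfies (1) by the Cauchy–Schwarz inequality within each row.

Encode each pixel $r$ times, so that $F=\cos^{2r}(1/2)$, and put $\omega=F^K$. Measure every qubit in the computational basis, and *flag* a row if any of its outcomes is 1. A row of zeros is never flagged, and a row of ones is missed with probability $\omega$. Write $\chi_j$ and $\chi_j'$ for the value and the flag of row $j$, with $0$ represented by $+1$ and $1$ by $-1$.

**Theorem 4.** *Consider striped images with $F^K\le1/2$.*

*(a) For each $d<b$, some $O$ with $\|O\|\le1$ satisfies $\operatorname{dist}(f_O,\mathcal V_d)^2\ge e^{-4F^K(d+1)}$.*

*(b) Let $\varepsilon\le1/64$ and $\ell=\lfloor\tfrac12F^{-K}\log(1/(8\varepsilon))\rfloor\le b$. Any learner that achieves expected error $\mathrm{opt}_Q+\varepsilon$ for every binary labelling needs at least $9\varepsilon^2\binom b\ell$ independent labelled images, whatever its computational power.*

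*Proof.* We use the bound $1-\omega\ge e^{-2\omega}$, valid for $\omega\le1/2$.

(a) Output the product of the flags of $d+1$ rows. Its conditional mean is $\prod_j(\omega+(1-\omega)\chi_j)$. The top term $(1-\omega)^{d+1}\prod_j\chi_j$ is orthogonal to $\mathcal V_d$ and to all the other terms. So the squared distance is at least $(1-\omega)^{2(d+1)}$.

(b) Put $N=\binom b\ell$ and $\Phi(\chi)=N^{-1/2}\big(\prod_{j\in J}\chi_j\big)_{|J|=\ell}$. This is a unit vector with $\mathbb E\,\Phi\Phi^{\mathsf T}=I/N$. Draw a standard Gaussian vector $\xi\in\mathbb R^N$, and use the labels $y=\operatorname{sign}(\xi\cdot\Phi(\chi))$. For unit vectors $\mathbf u,\mathbf v$, recall that

$$\mathbb E_\xi[\operatorname{sign}(\xi\cdot\mathbf u)\operatorname{sign}(\xi\cdot\mathbf v)]=\tfrac2\pi\arcsin(\mathbf u\cdot\mathbf v).$$

Consider the encoded model that predicts $\operatorname{sign}(\xi\cdot\Phi(\chi'))$. The signs $\chi_j\chi_j'$ are independent with mean $1-\omega\ge0$. Hence all moments of $\Phi(\chi)\cdot\Phi(\chi')$ are nonnegative, and its mean is $(1-\omega)^\ell\ge8\varepsilon$. The Taylor coefficients of $\arcsin$ are also nonnegative. So this model has average correlation at least $16\varepsilon/\pi$ with the label. A successful learner must therefore have average correlation at least $16\varepsilon/\pi-2\varepsilon>3\varepsilon$.

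Now give the learner the projection $Q\xi$ of $\xi$ onto the span of its $T$ training vectors $\Phi$. This determines all the training labels. The best prediction on a fresh image is then $\operatorname{sign}(Q\xi\cdot\Phi)$. Its correlation with the label is

$$\mathbb E\,\tfrac2\pi\arcsin\|Q\Phi\|\le\mathbb E\|Q\Phi\|\le\sqrt{T/N}.$$

Hence $T\ge9\varepsilon^2N$. ∎

Fix $K$ and $\Delta\ge2$, and let $n$ grow. In the regime of Theorem 4, Eq. (9) and part (a) show that the worst-case degree is $\Theta(F^{-K}\log(1/\varepsilon))$. For binary pixels, two classes and one template, Theorem 2 and part (b) show that the worst-case number of images needed to match the best encoded model is

$$n^{\Theta(F^{-K}\log(1/\varepsilon))}.$$

The implied constants depend only on $K$ and $\Delta$.

The factor $F^{-K}$ becomes polynomial in $n$ when $K$ is logarithmic. At that point hybrid networks can have a real advantage, as an adaptation of the construction of Liu et al. (2021) shows.

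**Proposition 5.** *Suppose that for some sequence of primes $p$ of $\lfloor b/2\rfloor$ bits, with given generators, polynomial-size classical circuits compute discrete logarithms on only a negligible fraction of inputs. Then there is a binary task on striped images with $K=O(\log n)$ such that:*

- *a polynomial-size hybrid network with one window, ancilla qubits and one shot has error $o(1)$;*
- *every polynomial-size classical circuit has error at least $1/2-n^{-c}$, for every $c>0$ and all large $n$.*

*Proof.* Take $r=1$ and $K=\lceil2\log b/\log(1/F)\rceil$. Read the row values as an integer modulo $p$, which is exponentially close to uniform on $\mathbb Z_p^*$. Let the label indicate whether its discrete logarithm is less than $(p-1)/2$.

All flags are correct with probability at least $1-bF^K\ge1-1/b$. The ansatz computes the flags reversibly and runs the algorithm of Shor (1997), repeated to make its error $o(1)$.

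Conversely, a random striped image with a given residue is easy to sample. A classical circuit with inverse-polynomial advantage would therefore predict this bit of the logarithm. By Blum et al. (1984), any such predictor yields a polynomial-size circuit for the logarithm itself, contrary to the assumption. ∎

## 5 Conclusion

We have replaced a comparison between individual networks by a guarantee against all of them. On identifiable templates with weakly correlated texture, a convex classical model comes within $\varepsilon$ of the best QCCNN in polynomial time. The exponent has the optimal dependence on the accuracy and on the encoding fidelity. The reason is that no measurement on these non-orthogonal pixel states correlates with a target better than an observer of randomly erased pixels can. A superpolynomial gain in learning to classify must therefore come from stronger correlations, as in Proposition 5, or from an encoding or image model outside our assumptions.

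Three limitations remain. First, the constants are large, so the bounds are not informative for 20×20 images. Second, we have not tested assumptions (A) and (B) on real phytoplankton data. Third, for QCResNet we replace only the first quantum layer, because its shortcut connections pass the pixels directly to classical layers. Natural next steps are to estimate $K$ for cytometer images and to decide whether Theorem 1 holds without the Markov property.

**Reference**

Anari, N., Liu, K., and Oveis Gharan, S. (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. *Proceedings of FOCS 2020*.

Angrisani, A., Schmidhuber, A., Rudolph, M. S., Cerezo, M., Holmes, Z., and Huang, H.-Y. (2024). Classically estimating observables of noiseless quantum circuits. arXiv:2409.01706.

Beigi, S. (2013). A new quantum data processing inequality. *Journal of Mathematical Physics*, 54, 082202.

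Bermejo, P., Braccia, P., Rudolph, M. S., Holmes, Z., Cincio, L., and Cerezo, M. (2024). Quantum convolutional neural networks are effectively classically simulable. arXiv:2408.12739.

Bizeul, P., and Klartag, B. (2026). Gaussian-rate polynomial approximation for strongly log-concave measures. arXiv:2612.44755.

Blanca, A., Caputo, P., Chen, Z., Parisi, D., Štefankovič, D., and Vigoda, E. (2022). On mixing of Markov chains: coupling, spectral independence, and entropy factorization. *Electronic Journal of Probability*, 27.

Blum, M., and Micali, S. (1984). How to generate cryptographically strong sequences of pseudorandom bits. *SIAM Journal on Computing*, 13, 850–864.

Cao, Y., and Lu, J. (2019). Tensorization of the strong data processing inequality for quantum chi-square divergences. arXiv:1904.06562.

Chandrasekaran, G., Gaitonde, J., Moitra, A., and Vasilyan, A. (2026). Low-degree learning from localization schemes. arXiv:2604.06109v2.

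Chen, S., de Dios Pont, J., Hsieh, J.-T., Huang, H.-Y., Lange, J., and Li, J. (2024). Predicting quantum channels over general product distributions. arXiv:2409.03684.

Geman, S., and Geman, D. (1984). Stochastic relaxation, Gibbs distributions, and the Bayesian restoration of images. *IEEE Transactions on Pattern Analysis and Machine Intelligence*, 6, 721–741.

Hausladen, P., and Wootters, W. K. (1994). A 'pretty good' measurement for distinguishing quantum states. *Journal of Modern Optics*, 41, 2385–2390.

Holley, R., and Stroock, D. (1987). Logarithmic Sobolev inequalities and stochastic Ising models. *Journal of Statistical Physics*, 46, 1159–1194.

Huang, H.-Y., Chen, S., and Preskill, J. (2023). Learning to predict arbitrary quantum processes. *PRX Quantum*, 4, 040337.

Kalai, A. T., Klivans, A. R., Mansour, Y., and Servedio, R. A. (2008). Agnostically learning halfspaces. *SIAM Journal on Computing*, 37, 1777–1805.

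Kaufman, T., and Oppenheim, I. (2020). High order random walks: beyond spectral gap. *Combinatorica*, 40, 245–281.

Klartag, B., and Putterman, E. (2023). Spectral monotonicity under Gaussian convolution. *Annales de la Faculté des Sciences de Toulouse*, 32, 939–967.

Lerch, S., et al. (2024). Efficient quantum-enhanced classical simulation for patches of quantum landscapes. arXiv:2411.19896.

Liu, Y., Arunachalam, S., and Temme, K. (2021). A rigorous and robust quantum speed-up in supervised machine learning. *Nature Physics*, 17, 1013–1017.

Polyanskiy, Y., and Wu, Y. (2017). Strong data-processing inequalities for channels and Bayesian networks. In *Convexity and Concentration*, Springer, 211–249.

Schreiber, F. J., Eisert, J., and Meyer, J. J. (2023). Classical surrogates for quantum learning models. *Physical Review Letters*, 131, 100803.

Shalev-Shwartz, S., and Ben-David, S. (2014). *Understanding Machine Learning*. Cambridge University Press.

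Shi, S., Wang, Z., Shang, R., Li, Y., Li, J., Zhong, G., and Gu, Y. (2023). Hybrid quantum-classical convolutional neural network for phytoplankton classification. arXiv preprint, March 2023.

Shor, P. W. (1997). Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. *SIAM Journal on Computing*, 26, 1484–1509.

Sosik, H. M., and Olson, R. J. (2007). Automated taxonomic classification of phytoplankton sampled with imaging-in-flow cytometry. *Limnology and Oceanography: Methods*, 5, 204–216.
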